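# Fundamental groups of varieties with a single prime of bad reduction

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a smooth projective variety over $\mathbb Q$. It has good reduction outside a prime $\ell$ if it is the generic fibre of a smooth projective scheme over $\mathbb Z[1/\ell]$. For example, the Fermat curve of degree $\ell$ has this property, and the elliptic curve $y^2=x^3-x$ has good reduction outside $2$. The condition is very restrictive, and one would like to know how much it constrains the topology of $X(\mathbb C)$.

The purpose of this paper is to show that, for certain primes $\ell$, it puts no constraint on finite fundamental groups. For instance, **every finite group is the fundamental group of a smooth projective variety over $\mathbb Q$ with good reduction outside $163$.**

### Good reduction everywhere

Very few smooth projective schemes over $\mathbb Z$ are known; see Mazur [Ma] and the survey of Bernasconi, Martin and Patakfalvi [BMP]. Fontaine [Fo] and Abrashkin [Ab] proved that their complex fibres have first Betti number zero. Schröer [Sc] proved that there is no Enriques surface over $\mathbb Z$, which removes the most obvious candidate for a non-trivial finite fundamental group. As far as we know, it is an open question whether the complex fibre of such a scheme is always simply connected.

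### How many bad primes does Serre's theorem need?

Over a field the situation is the opposite. Serre [Se] showed that every finite group acts freely on a simply connected smooth complete intersection, and so is the fundamental group of a smooth projective variety. His construction works over $\mathbb Q$. With Poonen's Bertini theorem [Po] one can make any given finite set of primes good.

The primes that remain bad divide a huge discriminant, and the construction gives no control over them. It is not even known whether a hypersurface of positive dimension and degree at least $3$ can have discriminant $\pm1$ (see Chenevier [Ch]). We know of no published result that bounds the number of bad primes independently of the group.

### Modular varieties

Moduli spaces of abelian varieties are smooth for structural reasons, so their bad primes are known in advance. Faltings and Chai [FC] and Lan [La] constructed smooth compactifications with the same bad primes. Over $\mathbb C$, the fundamental groups of such compactifications were studied by Hulek and Sankaran [HS] and Sankaran [Sa], among others. The boundary kills unipotent elements, and what remains is governed by the congruence subgroup problem. Proposition 2.3 below is an instance of this known principle.

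The difficulty is to find *free* actions. The classical way to remove fixed points is to impose a congruence condition at an auxiliary prime, as in the notion of a neat subgroup [Pi, 0.6]. This costs a second bad prime. We use instead two places above the *same* prime in a totally real field. The resulting groups are not neat in the sense of [Pi] and [La], so freeness has to be proved directly, at the boundary and in every characteristic.

### Plan and main results

Call a prime $\ell$ *decomposable* if some totally real number field, unramified outside $\ell$, has at least two primes above $\ell$. The primes $163$, $229$ and $257$ are decomposable. So is every $\ell$ for which $\mathbb Q(\cos 2\pi/\ell)$ has class number greater than $1$ (Section 5).

**Theorem A.** *Let $\ell$ be a decomposable prime and $G$ any finite group. There is a smooth projective scheme $X$ over $\mathbb Z[1/\ell]$, with geometrically connected fibres, such that $\pi_1(X(\mathbb C))\simeq G$. Moreover every geometric fibre of $X$ has étale fundamental group $G$.*

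**Theorem B.** *Let $\ell$ be any prime. The conclusion of Theorem A holds for every finite group $G$ with the following property: for each prime $p\neq\ell$ dividing $|G|$, the classes of $-1$ and $\ell$ do not generate $\mathbb F_p^\times$.*

So one bad prime, the same for all groups, suffices in Serre's theorem. Two things are not proved here. We do not decide whether the last bad prime can be removed, so the question over $\mathbb Z$ remains open. And we do not know whether Theorem A holds for every $\ell$.

Section 1 reduces both theorems to groups of prime order. Section 2 introduces compactified Hilbert–Siegel varieties and shows that they are simply connected. Section 3 contains the main step: an automorphism of the level structure that has a fixed point lifts to an $\ell$-adic matrix whose characteristic polynomial is the same at all places above $\ell$. Section 4 concludes, and Section 5 gives examples.

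### Conventions

We fix a prime $\ell$ and put $R=\mathbb Z[1/\ell]$. "Unramified outside $\ell$" refers to finite primes. A finite group acts *freely* on a scheme if no element other than $1$ fixes a geometric point. Simply connected spaces are connected. For a semiabelian variety $B$ we write $T_\ell B$ for its Tate module and $V_\ell B=T_\ell B\otimes\mathbb Q_\ell$.

## 1. Free actions

### 1.1. Definition and first properties

**Definition 1.1.** A finite group is *$\ell$-realizable* if it acts freely on a smooth projective $R$-scheme $W$ such that $W(\mathbb C)$ is simply connected.

**Proposition 1.2.** *The conclusion of Theorem A holds for every $\ell$-realizable group $G$.*

**Proof.** Put $X=W/G$. This scheme is projective over $R$, and $W\to X$ is a finite étale $G$-torsor [SGA1, V]. Hence $X$ is smooth over $R$ and $\pi_1(X(\mathbb C))=G$.

As $W$ is smooth and proper over $R$, all its geometric fibres are connected. Their étale fundamental groups are quotients of that of $W_{\mathbb C}$ [SGA1, X 1.8 and 2.4], so they are trivial. The last assertion follows. $\square$

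**Lemma 1.3.** *Let $R'$ be a non-zero finite étale $R$-algebra. Let $G$ act freely, by $R'$-automorphisms, on a smooth projective $R'$-scheme $Y$. Suppose that $Y_\iota(\mathbb C)$ is simply connected for every $\iota:R'\to\mathbb C$. Then $G$ is $\ell$-realizable.*

**Proof.** The Weil restriction $W=\operatorname{Res}_{R'/R}Y$ is a quasi-projective $R$-scheme [CGP, A.5.8] with an action of $G$. Over a finite étale extension of $R$ that splits $R'$, it becomes the product of the conjugates of $Y$, with the diagonal action. So $W$ is smooth and proper, hence projective, and the action is free. Finally $W(\mathbb C)=\prod_\iota Y_\iota(\mathbb C)$ is simply connected. $\square$

### 1.2. Reduction to groups of prime order

The next argument is the usual coinduction construction.

**Proposition 1.4.** *A finite group $G$ is $\ell$-realizable as soon as $\mathbb Z/p$ is $\ell$-realizable for every prime $p$ dividing $|G|$.*

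**Proof.** For each subgroup $C\subset G$ of prime order, choose $W_C$ as in Definition 1.1. Let $\widetilde W_C$ be the scheme of maps $f:G\to W_C$ such that $f(cx)=c\,f(x)$ for $c\in C$. It is isomorphic to a product of $[G:C]$ copies of $W_C$, and $G$ acts on it by $(hf)(x)=f(xh)$.

The morphism $f\mapsto f(1)$ is $C$-equivariant, so $C$ acts freely on $\widetilde W_C$. Now let $G$ act diagonally on $W=\prod_C\widetilde W_C$. The stabilizer of a geometric point contains no subgroup of prime order, so it is trivial. The scheme $W$ is smooth and projective, and $W(\mathbb C)$ is a product of simply connected spaces. $\square$

## 2. Hilbert–Siegel varieties

### 2.1. Preliminaries

Let $K$ be a totally real field of degree $d$, unramified outside $\ell$. The case $K=\mathbb Q$ is allowed. Write $\mathcal O$ for its ring of integers, and put
$$\mathcal O_\ell=\mathcal O\otimes\mathbb Z_\ell=\prod_{\lambda\mid\ell}\mathcal O_\lambda,\qquad K_\ell=K\otimes\mathbb Q_\ell .$$
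Fix an integer $g\ge2$ and a power $N\geq3$ of $\ell$. Let $L=\mathcal O^{2g}$, with its standard alternating form $\psi$. Let $R_N=R[x]/(\Phi_N)$, where $\Phi_N$ is the $N$-th cyclotomic polynomial, and let $\zeta_N$ be the class of $x$. The ring $R_N$ is finite étale over $R$.

For an $R_N$-scheme $S$, consider the quadruples $(A,i,\theta,\alpha)$ of the following kind.

- $A$ is an abelian scheme over $S$ of relative dimension $gd$.
- $i:\mathcal O\to\operatorname{End}A$ makes $\operatorname{Lie}A$ locally free of rank $g$ over $\mathcal O\otimes\mathcal O_S$.
- $\theta$ is an $\mathcal O$-linear polarization whose degree is a power of $\ell$.
- $\alpha:(L/NL)_S\to A[N]$ is an $\mathcal O$-linear isomorphism. At each geometric point $s$, it must lift to an $\mathcal O_\ell$-linear isomorphism $\tilde\alpha:L\otimes\mathbb Z_\ell\to T_\ell A_s$ that carries $\operatorname{Tr}_{K/\mathbb Q}\psi$ to the Weil pairing, for some generator of $\mathbb Z_\ell(1)$ lifting $\zeta_N$.

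An element $\sigma\in\mathrm{Sp}_{2g}(\mathcal O/N)$ acts on these quadruples by replacing $\alpha$ with $\alpha\circ\sigma$.

**Theorem 2.1** (Faltings–Chai for $K=\mathbb Q$, Lan in general). *This moduli problem is represented by a smooth quasi-projective $R_N$-scheme $M$. There is a smooth projective $R_N$-scheme $Y$, containing $M$ as an open subscheme dense in every fibre, such that:*

*(i) the action of $\mathrm{Sp}_{2g}(\mathcal O/N)$ extends to $Y$;*

*(ii) the universal abelian scheme extends to a semiabelian scheme $\mathcal A$ over $Y$.*

See [FC, IV.6.7 and V.5.8] and [La, 1.4.1.11, 6.4.1.1, 6.4.3.4, 7.3.1.4, 7.3.3.4]. In Lan's terminology the datum is of type C and the principal level $N$ is neat. Every prime other than $\ell$ is good, because the discriminants of $\mathcal O$ and of $\operatorname{Tr}\psi$ are powers of $\ell$.

To obtain (i), start from a smooth projective cone decomposition at level $1$. The decomposition it induces at level $N$ is invariant under the group. It is still smooth, since the relevant lattices are simply multiplied by $N$.

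Let $\Gamma(N)$ be the kernel of $\mathrm{Sp}_{2g}(\mathcal O)\to\mathrm{Sp}_{2g}(\mathcal O/N)$. Let $D$ be the product of $d$ Siegel upper half-spaces of degree $g$, indexed by the real places of $K$. The group $\Gamma(N)$ is torsion-free and acts freely on the contractible space $D$. We recall the complex uniformization.

**Lemma 2.2.** *For every $\iota:R_N\to\mathbb C$ we have $M_\iota(\mathbb C)\simeq\Gamma(N)\backslash D$.*

**Proof.** Let $(A,i,\theta,\alpha)$ be a complex point and $\Lambda=H_1(A,\mathbb Z)$. The Riemann form equals $\operatorname{Tr}\psi_A$ for a unique alternating $\mathcal O$-bilinear form $\psi_A$ with values in $K$.

This form is $\mathcal O$-valued and perfect. Away from $\ell$, this holds because $\theta$ has $\ell$-power degree and $K$ is unramified. At $\ell$, it follows from the existence of $\tilde\alpha$. Over a Dedekind ring, every projective module of finite rank with a perfect alternating form is standard. Hence $(\Lambda,\psi_A)\simeq(L,\psi)$.

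The $K$-linear complex structures on $L\otimes\mathbb R$ polarized by $\operatorname{Tr}\psi$ are parametrized by $D$. The possible $\alpha$ form a torsor under $\mathrm{Sp}_{2g}(\mathcal O/N)$, and $\mathrm{Sp}_{2g}(\mathcal O)$ surjects onto this group. The lemma follows. $\square$

In particular $Y$ is an integral scheme.

### 2.2. Simple connectedness

For a symmetric $g\times g$ matrix $b$, put $t_b=\begin{pmatrix}1&b\\0&1\end{pmatrix}$. We need two classical results.

**(BMS)** Since $g\geq2$ and $K$ has a real place, $\Gamma(N)$ is the normal subgroup of $\mathrm{Sp}_{2g}(\mathcal O)$ generated by the $t_b$ for which $b$ has entries in $N\mathcal O$ [BMS, Theorem 3.6 and §12].

**(Bo)** Every holomorphic map from the punctured disc $\Delta^*$ to $\Gamma(N)\backslash D$ extends to a holomorphic map from $\Delta$ to the Baily–Borel compactification. Every holomorphic map from an algebraic variety to $\Gamma(N)\backslash D$ is algebraic [Bo, Theorems A and 3.10].

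**Proposition 2.3.** *For every $\iota:R_N\to\mathbb C$, the space $Y_\iota(\mathbb C)$ is simply connected.*

**Proof.** The manifold $Y_\iota(\mathbb C)$ contains $\Gamma(N)\backslash D$ as a dense Zariski open set. So it is connected, and there is a surjection
$$\rho:\Gamma(N)=\pi_1(M_\iota(\mathbb C))\longrightarrow\pi_1(Y_\iota(\mathbb C)).$$

Let $\gamma\in\mathrm{Sp}_{2g}(\mathcal O)$. Let $b$ be a symmetric matrix with entries in $N\mathcal O$ that is positive definite at every real place. The map $z\mapsto\gamma\cdot(zb)$ sends the upper half-plane to $D$, and it turns $z\mapsto z+1$ into $\gamma t_b\gamma^{-1}$. It therefore induces a holomorphic map $\varphi:\Delta^*\to M_\iota(\mathbb C)$ that sends a generating loop to the conjugacy class of $\gamma t_b\gamma^{-1}$.

By (Bo), $Y_\iota$ is birational to the Baily–Borel compactification, and $\varphi$ is meromorphic at $0$. As $Y_\iota$ is projective, $\varphi$ extends to a map $\Delta\to Y_\iota(\mathbb C)$. Hence $\rho(\gamma t_b\gamma^{-1})=1$.

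Every symmetric matrix with entries in $N\mathcal O$ is a difference of two totally positive definite ones, and $t_{b-b'}=t_bt_{b'}^{-1}$. By (BMS), $\rho$ is trivial. $\square$

## 3. Fixed points

We keep the notation of Section 2. The arguments of this section use only the two properties listed in Theorem 2.1, and no description of the boundary.

### 3.1. Preliminaries

**Definition 3.1.** A monic polynomial in $K_\ell[T]$ is *cyclotomic* if it lies in $K[T]$ and all its roots are roots of unity. An element of $\mathrm{Sp}_{2g}(\mathcal O/N)$ is *cyclotomic* if it lifts to an element of $\mathrm{GL}_{2g}(\mathcal O_\ell)$ whose characteristic polynomial is cyclotomic.

Here $K$ is embedded diagonally in $K_\ell=\prod K_\lambda$. So a cyclotomic polynomial is determined by its image at any single place $\lambda$.

**Lemma 3.2.** *Let $B$ be a torus or an abelian variety over an algebraically closed field of characteristic different from $\ell$. Suppose that $\mathcal O$ acts on $B$, and let $a$ be an $\mathcal O$-linear automorphism of finite order $n$. Then there is a finite-dimensional $K$-vector space $U$, with an automorphism of order dividing $n$, and an equivariant $K_\ell$-linear isomorphism $V_\ell B\simeq U\otimes_{\mathbb Q}\mathbb Q_\ell$.*

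**Proof.** For a torus, take $U=X_*(B)\otimes\mathbb Q$.

Suppose $B$ is an abelian variety. The algebra $E=K[T]/(T^n-1)$ acts on $B$ up to isogeny, with $T$ acting as $a$. It is a product of number fields $E_j$, and $B$ is isogenous to a corresponding product of abelian varieties $B_j$.

The trace of $e\in E_j$ on $V_\ell B_j$ has the form $\sum_\tau m_\tau\tau(e)$, where $\tau$ runs over the embeddings of $E_j$ in $\overline{\mathbb Q}_\ell$. This trace is rational [Mu, §19, Theorem 4]. By Galois invariance and independence of characters, the multiplicities $m_\tau$ are all equal. So $V_\ell B_j$ is free over $E_j\otimes\mathbb Q_\ell$, say of rank $r_j$. Take $U=\bigoplus E_j^{r_j}$. $\square$

We also use the following two results.

**(Ext)** Over a normal noetherian scheme, a homomorphism of semiabelian schemes defined over a dense open subset extends uniquely [FC, I.2.7].

**(Orth)** Let $A$ be a polarized abelian variety that extends to a semiabelian scheme over a discrete valuation ring in which $\ell$ is invertible. Let $V^t\subset V^f\subset V_\ell A$ be the rational Tate modules of the maximal torus of the special fibre and of the whole special fibre. Then $V^t$ and $V^f$ are each other's orthogonal complements for the Weil pairing [SGA7, IX 2.4 and §3].

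### 3.2. A criterion for freeness

**Theorem 3.3.** *If $\sigma\in\mathrm{Sp}_{2g}(\mathcal O/N)$ fixes a geometric point of $Y$, then $\sigma$ is cyclotomic.*

**Proof.** Let $(A,i,\theta,\alpha)$ be the universal object over $M$, and let $n$ be the order of $\sigma$.

• *The action on $\mathcal A$.*
Since $\sigma$ changes only the level structure, it lifts to an automorphism $\sigma_A$ of the scheme $A$. This lift is compatible with the group law, with $i$ and with $\theta$. It satisfies $\sigma_A^n=1$ and
$$\alpha(x)\circ\sigma=\sigma_A\circ\alpha(\sigma x)\qquad(x\in L/NL).\tag{1}$$
By (Ext), both $\sigma_A$ and the action of $\mathcal O$ extend to $\mathcal A$.

The fixed subscheme of $\sigma$ is closed and non-empty, so it contains a closed point $y$. Then $\sigma$ acts on the local ring $\mathcal O_{Y,y}$, and trivially on its residue field $k(y)$.

• *An invariant valuation.*
Let $F$ be the function field of $Y$. The ring $\mathcal O_{Y,y}$ is regular of positive dimension. The order of vanishing at its maximal ideal is a discrete valuation of $F$, invariant under $\sigma$. The residue field of this valuation is purely transcendental over $k(y)$.

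Extend the valuation to an algebraic closure $\overline F$. Let $\mathcal V$ be the valuation ring of the extension and $\kappa$ its residue field. Let $k\subset\kappa$ be the algebraic closure of $k(y)$.

All extensions of the valuation to $\overline F$ are conjugate. So $\sigma^*$ extends to an automorphism $\tau$ of $\overline F$ that preserves $\mathcal V$. The decomposition group of $\mathcal V$ over $F$ surjects onto $\operatorname{Gal}(k/k(y))$, so we may arrange that $\tau$ acts trivially on $k$. Then $\tau$ fixes all roots of unity of $\ell$-power order, because they reduce injectively into $k$.

• *A lift of $\sigma$.*
Define an $\mathcal O$-linear automorphism $u$ of $A(\overline F)$ by
$$u(P)=\sigma_A^{-1}\circ P\circ\operatorname{Spec}\tau .$$
It acts on $T_\ell A$ and on $V=V_\ell A$. It preserves the Weil pairing, since $\sigma_A$ respects $\theta$ and $\tau$ acts trivially on $\mathbb Z_\ell(1)$.

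By (1) we have $u(\alpha(x))=\alpha(\sigma x)$. Therefore $\tilde\alpha^{-1}u\,\tilde\alpha\in\mathrm{GL}_{2g}(\mathcal O_\ell)$ is a lift of $\sigma$. It remains to compute the characteristic polynomial of $u$.

• *The characteristic polynomial.*
Let $\mathcal A_k$ be the fibre of $\mathcal A$ at the geometric point $\operatorname{Spec}k\to Y$. The automorphism $\sigma_A^{-1}$ induces an $\mathcal O$-linear $k$-automorphism $a$ of $\mathcal A_k$, of finite order.

The group schemes $\mathcal A[\ell^m]$ are étale and separated, and $\mathcal V$ is strictly henselian. Hence
$$\mathcal A(\mathcal V)[\ell^m]\xrightarrow{\ \sim\ }\mathcal A(\kappa)[\ell^m]=\mathcal A_k(k)[\ell^m].$$
The left-hand side is stable under $u$. Since $\tau$ is trivial on $k$, the action of $u$ corresponds to that of $a$.

We obtain a filtration $V^t\subset V^f\subset V$ that is stable under $u$ and $K_\ell$. The pieces $V^t$ and $V^f/V^t$ are the rational Tate modules of the maximal torus and of the abelian quotient of $\mathcal A_k$, with $u$ acting through $a$. By Lemma 3.2 they have the form $U_1\otimes\mathbb Q_\ell$ and $U_2\otimes\mathbb Q_\ell$.

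By (Orth), $V/V^f$ is the $\mathbb Q_\ell$-dual of $V^t$. This identification is compatible with $u$. It is also compatible with $K_\ell$, because $\mathcal O$ is self-adjoint for the Weil pairing. The trace identifies the $\mathbb Q_\ell$-dual with the $K_\ell$-dual, so $V/V^f\simeq U_1^\vee\otimes\mathbb Q_\ell$.

Thus the characteristic polynomial of $u$ over $K_\ell$ is that of an automorphism of finite order of the $K$-vector space $U_1\oplus U_2\oplus U_1^\vee$. It is cyclotomic. $\square$

**Corollary 3.4.** *Let $p$ be a prime. If for some $K$, $g$ and $N$ the group $\mathrm{Sp}_{2g}(\mathcal O/N)$ has a non-cyclotomic element of order $p$, then $\mathbb Z/p$ is $\ell$-realizable.*

**Proof.** By Theorem 3.3, such an element generates a group of order $p$ that acts freely on $Y$. Apply Proposition 2.3 and Lemma 1.3. $\square$

## 4. Proof of the main theorems

We begin with a form of Minkowski's lemma.

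**Lemma 4.1.** *Let $\lambda\mid\ell$, and let $x\in\mathrm{GL}_m(\mathcal O_\lambda)$ be congruent to $1$ modulo $\ell^2$. If all the eigenvalues of $x$ are roots of unity, then they are all equal to $1$.*

**Proof.** Let $v$ be the valuation of $\overline{K}_\lambda$. Each eigenvalue $\zeta$ satisfies $v(\zeta-1)\geq2v(\ell)$. A root of unity $\zeta\ne1$ satisfies $v(\zeta-1)\le v(\ell)$. $\square$

**Proposition 4.2.** *The group $\mathbb Z/p$ is $\ell$-realizable in each of the following cases:*

*(a) $p=\ell$;*

*(b) $p\neq\ell$ and $\ell$ is decomposable;*

*(c) $p\ne\ell$, and $-1$ and $\ell$ do not generate $\mathbb F_p^\times$.*

**Proof.** In each case we exhibit a non-cyclotomic element of order $p$ and apply Corollary 3.4. For $P\in\mathrm{GL}_g$, write $s(P)=\operatorname{diag}(P,{}^tP^{-1})\in\mathrm{Sp}_{2g}$.

• *Case (a).*
Take $K=\mathbb Q$, $g=2$, $N=\ell^3$ and $\sigma=s(\operatorname{diag}(1+\ell^2,1))$. This element has order $\ell$. Any lift has the form $1+\ell^2Z$ with $Z\equiv\operatorname{diag}(1,0,-1,0)$ modulo $\ell$. If its characteristic polynomial were cyclotomic, then $Z$ would be nilpotent by Lemma 4.1. But $Z$ is not nilpotent modulo $\ell$.

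• *Case (b).*
Take $K$ with two distinct primes $\lambda_1,\lambda_2$ above $\ell$. Take $g=p$ and $N=\ell^2$, and let $P$ be the permutation matrix of a $p$-cycle. In
$$\mathrm{Sp}_{2g}(\mathcal O/N)=\prod_{\lambda\mid\ell}\mathrm{Sp}_{2g}(\mathcal O_\lambda/N),$$
let $\sigma$ have component $s(P)$ at $\lambda_1$ and component $1$ at every other place. It has order $p$.

Suppose some lift has a cyclotomic characteristic polynomial $\chi\in K[T]$. Lemma 4.1, applied at $\lambda_2$, gives $\chi=(T-1)^{2p}$. Reduction modulo $\lambda_1$ gives $\chi\equiv(T^p-1)^2$. These two polynomials differ in characteristic $\ell\neq p$, a contradiction.

• *Case (c).*
Take $K=\mathbb Q$ and $N=\ell^2$. Let $\zeta\in\overline{\mathbb Q}_\ell$ be a primitive $p$-th root of unity, and let $f\in\mathbb Z_\ell[T]$ be its minimal polynomial over $\mathbb Q_\ell$. The roots of $f$ are the $\zeta^{\ell^j}$.

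Put $g=\deg f+1$. Let $P$ be the companion matrix of $(T-1)f$, and let $\sigma$ be the reduction of $s(P)$ modulo $N$. It has order $p$. Its eigenvalues in $\overline{\mathbb F}_\ell$ are $1$ and the $\bar\zeta^{\,\pm\ell^j}$. By hypothesis, some primitive $p$-th root of unity is missing from this list.

Suppose some lift has a cyclotomic characteristic polynomial $\chi\in\mathbb Q[T]$. A root of $\chi$ that reduces to $\bar\zeta$ has order $p\ell^j$ for some $j\geq 0$. Then $\Phi_{p\ell^j}$ divides $\chi$. So every primitive $p$-th root of unity in $\overline{\mathbb F}_\ell$ is a root of $\chi$ modulo $\ell$, a contradiction. $\square$

**Proof of Theorems A and B.** Let $p$ be a prime dividing $|G|$. Then $\mathbb Z/p$ is $\ell$-realizable, by (a) and (b) for Theorem A, and by (a) and (c) for Theorem B. By Proposition 1.4, $G$ is $\ell$-realizable. Proposition 1.2 concludes. $\square$

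**Remark 4.3.** Corollary 3.4 gives nothing beyond Proposition 4.2. Suppose that $\ell$ is not decomposable, and let $K$ be as in Section 2. The Galois closure of $K$ has only one prime above $\ell$. The inertia field of this prime is unramified everywhere, so it is $\mathbb Q$. Hence $\ell$ is totally ramified in $K$.

An element of prime order $p\neq\ell$ in $\mathrm{Sp}_{2g}(\mathcal O/N)$ lifts to an element of order $p$ in $\mathrm{Sp}_{2g}(\mathcal O_\ell)$, because the kernel of reduction is a pro-$\ell$ group. The eigenvalues of the lift, counted with multiplicity, are stable under $z\mapsto z^\ell$ and $z\mapsto z^{-1}$. If $-1$ and $\ell$ generate $\mathbb F_p^\times$, its characteristic polynomial is therefore rational, and the element is cyclotomic.

## 5. Some examples

### 5.1. Decomposable primes

**The prime 163.** Let $f=x^4-x^3-7x^2+2x+9$. Its discriminant is $163^2$. Its values at $-2,-\tfrac32,-1,1,2,3$ have signs $+,-,+,+,-,+$. So it has four real roots, none of which is an integer. Modulo $2$ it factors into irreducibles as $(x+1)(x^3+x+1)$, so it is irreducible over $\mathbb Q$.

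Thus $f$ defines a totally real quartic field unramified outside $163$. We have
$$f\equiv(x-36)^3(x-56)\pmod{163}.$$
By Hensel's lemma, this field has at least two primes above $163$. This proves the statement at the start of the introduction.

**Prime discriminants.** Let $K$ be a totally real field of degree at least $3$ whose discriminant is a prime $\ell$. Exactly one prime above $\ell$ is ramified, with ramification index $2$ and residue degree $1$. So there is another prime above $\ell$, and $\ell$ is decomposable. The polynomials $x^3-4x-1$ and $x^3-x^2-4x+3$ give $\ell=229$ and $\ell=257$.

**Class numbers.** Suppose that $F=\mathbb Q(\cos2\pi/\ell^k)$ has class number greater than $1$ for some $k$. Its Hilbert class field is totally real and unramified outside $\ell$. The prime of $F$ above $\ell$ is principal, so it splits completely there. Hence $\ell$ is decomposable.

### 5.2. Other primes

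If $p\equiv1\pmod 4$ and $\ell$ is a non-zero square modulo $p$, then case (c) applies. For instance, Theorem B realizes over $\mathbb Z[1/2]$ every group whose order has all its odd prime factors congruent to $1$ modulo $8$.

Now fix a group $G$ of order prime to $6$. Theorem B applies to every prime $\ell$ that is congruent to $\pm1$ modulo each prime factor of $|G|$. These primes form a set of positive density.

### 5.3. Torsion in the Picard scheme

**Corollary 5.1.** *Let $\ell$ be decomposable, and let $\mathcal G$ be a finite étale commutative group scheme over $R$. There is a smooth projective $R$-scheme $X$, with geometrically connected fibres, such that $\operatorname{Pic}^\tau_{X_{\mathbb Q}/\mathbb Q}$ is the Cartier dual of $\mathcal G_{\mathbb Q}$.*

**Proof.** Choose a finite étale Galois extension $R'$ of $R$ over which $\mathcal G$ becomes a constant group $G$. Choose $W$ for $G$ as in Definition 1.1. The group scheme $\mathcal G\subset\operatorname{Res}_{R'/R}G_{R'}$ acts on $W'=\operatorname{Res}_{R'/R}W_{R'}$. Over $R'$ this is an action on a product of copies of $W$, free on each factor.

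Put $X=W'/\mathcal G$. It is smooth and projective over $R$. The space $X(\mathbb C)$ has finite fundamental group, so $\operatorname{Pic}^\tau_{X_{\mathbb Q}/\mathbb Q}$ is finite étale. Its geometric points are the torsion line bundles.

These line bundles are exactly those that become trivial on the simply connected variety $W'_{\overline{\mathbb Q}}$. By descent they form the Galois module $\operatorname{Hom}(\mathcal G(\overline{\mathbb Q}),\overline{\mathbb Q}^{\times})$. $\square$
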